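# Convolution and alien derivatives for perverse sheaves with dense singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Soibelman proved that, for perverse sheaves on $\mathbb C$ with finitely many singularities, Stokes operators are multiplicative under additive convolution and alien derivatives obey the Leibniz rule. We prove these statements for a class of perverse sheaves whose singular set can be any subset of $\mathbb C$ and whose vanishing cycles can have any dimension. We determine the resulting tensor category, and show that the one extra condition used for the Leibniz rule cannot be dropped. As applications, resurgent functions form a commutative algebra in this category, and the cluster perverse sheaves predicted by Kapranov and Soibelman exist for all stability data.

## 0. Introduction

Kapranov and Soibelman [KS] showed that Écalle's alien calculus [E] makes sense for perverse sheaves on the Borel plane $\mathbb C$. A perverse sheaf $P$ with finitely many singularities has spaces of vanishing cycles $\Phi_a(P)$. Their sum carries a Stokes operator $\mathrm{St}_\theta$ for each direction $\theta$, and the homogeneous components of $\log \mathrm{St}_\theta$ are the alien derivatives $\Delta_\omega$. Modulo constant sheaves, additive convolution satisfies the Thom–Sebastiani formula of Fresán and Jossen [FJ],
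$$\Phi_c(P*Q)\simeq\bigoplus_{a+b=c}\Phi_a(P)\otimes\Phi_b(Q).\tag{0.1}$$
The main theorem of [KS, §2.3] consists of the identities
$$\mathrm{St}_\theta^{P*Q}=\mathrm{St}_\theta^P\otimes \mathrm{St}_\theta^Q,\tag{0.2}$$
$$\Delta_\omega^{P*Q}=\Delta_\omega^P\otimes 1+1\otimes\Delta_\omega^Q.\tag{0.3}$$

The finiteness assumption excludes most of the objects for which these formulas are intended. Singularities add under convolution, so those of a convolution algebra tend to fill a semigroup, often a dense one. Finding a notion of perverse sheaf which allows this is posed as a problem in [KS, §3.1]. We give such a notion and prove (0.1)–(0.3) for it.

Call a sheaf on $\mathbb C$ *endless* if continuation of its germs is unique, and any obstruction to continuation along a segment disappears when the segment is moved slightly sideways. Call it *tame* if, moreover, for each germ and each ray a single locally finite set of detours suffices, whichever sides they take. The second condition is modelled on Écalle's continuation without cut. Let $\mathcal E$ be the category of shifts $F[1]$ of endless sheaves, taken modulo constant complexes.

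**Main Theorem.** *Fix any field of coefficients, and define convolution with proper supports.*

*(a) The category $\mathcal E$ is abelian and closed under convolution. Formulas (0.1) and (0.2) hold for all $P,Q\in\mathcal E$.*

*(b) Vanishing cycles and Stokes operators give a symmetric monoidal equivalence of $\mathcal E$ with the category of Stokes modules of Definition 2.1.1.*

*(c) Tame objects are closed under convolution. In characteristic $0$ they have alien derivatives, and (0.3) holds.*

*(d) Alien derivatives have no functorial extension to the whole of $\mathcal E$.*

The category $\mathcal E$ contains every complex which splits into thimbles in all directions (Theorem 1.4.1). With dense singularities, Stokes operators produce infinite sums, and so do not glue the vanishing cycles into a local system on the circle. We work instead with compactly supported cohomology of half-planes, where these sums become finite.

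For functions, stability under convolution with non-discrete singularities goes back to [E] and [CNP]. Detailed treatments are given by Kamimoto and Sauzin [KaS] and, for Riemann surfaces, by Nikolaev [N]. These works do not construct a tensor category of sheaves. For finitely many singularities, the passage from sheaves to Stokes data through half-planes is the topological Laplace transform [KKP, DHMS, YZ], and the freeness of Stokes data underlies the wild fundamental group of Martinet and Ramis [MR]. We use Gao's Radon transform [G] and Tamarkin's convolution [T]. Related methods were applied to endless continuation in [GT]. The definition of Stokes modules is suggested by the sectorial products of Kontsevich and Soibelman [KoS].

Chapter 1 introduces endless sheaves and computes their Radon transforms. Chapter 2 proves the Main Theorem. Chapter 3 constructs the convolution algebra of resurgent functions and the cluster perverse sheaves of [KS, §3.3]. We do not treat growth conditions, nor the Hall algebra and Chern–Simons examples of [KS].

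## 1. Endless sheaves and their Radon transform

### 1.1. Endless sheaves

**Complexes modulo constants.** Fix a field $k$. Let $D(X)$ be the bounded derived category of all sheaves of $k$-vector spaces on $X$. We use base change and the other standard properties of $Rf_!$ from [KSch]. For $W\subset X$ locally closed, $V_W$ is the constant sheaf on $W$ with stalk $V$, extended by zero.

Directions are elements of $S^1=\mathbb R/2\pi\mathbb Z$, and $K_a(\theta)=a+\mathbb R_{\ge0}e^{i\theta}$. A line of direction $\theta$ is ordered and has a left and a right side. A subset of $\mathbb C$ is *locally finite* if its bounded parts are finite.

Let $\overline D$ be the Verdier quotient of $D(\mathbb C)$ by the constant complexes. Put
$$P*Q=R(+)_!(P\boxtimes Q).$$
Since $k_{\mathbb C}*Q=R\Gamma_c(\mathbb C,Q)_{\mathbb C}$, this makes $\overline D$ symmetric monoidal, with unit $k_0$. The cone $Q^0$ of $R\Gamma(\mathbb C,Q)_{\mathbb C}\to Q$ is right orthogonal to the constant complexes. Hence
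$$\operatorname{Hom}_{\overline D}(P,Q)=\operatorname{Hom}_{D(\mathbb C)}(P,Q^0).\tag{1.1.1}$$

A germ of a sheaf $F$ *continues* along a path if it extends to a section of the pullback of $F$ to that path.

**Definition 1.1.2.** A sheaf $F$ on $\mathbb C$ is *endless* if it satisfies the following two conditions.

- **(E1)** A section over a connected open set which has one zero germ is zero.
- **(E2)** If $s$ is a section near $x$ and $y\ne x$, then the germ $s_{x+\varepsilon}$ continues along $[x+\varepsilon,y+\varepsilon]$ for all sufficiently small $\varepsilon\in\mathbb C\setminus\mathbb R(y-x)$.

It is *tame* if it also satisfies:

- **(E3)** For every $s\in F_x$ and every $\theta$ there is a locally finite set $A\subset K_x(\theta)\setminus\{x\}$ such that $s$ continues along $K_x(\theta)$, passing the points of $A$ by small half-circles on arbitrarily prescribed sides.

An *endless* (resp. *tame*) *perverse sheaf* is an object of $\overline D$ isomorphic to $F[1]$ with $F$ endless (resp. tame). Endless perverse sheaves form a full subcategory $\mathcal E\subset\overline D$.

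By (E1), continuation along a path is unique.

**Examples 1.1.3.** (a) A sheaf which is locally constant off a locally finite set, and has no sections supported at points, is tame. By (1.1.1), the category $\mathrm{Perv}^0(\mathbb C)\simeq\overline{\mathrm{Perv}}(\mathbb C)$ of [KS] is a full subcategory of $\mathcal E$. On it our convolution agrees with that of [KS]. Indeed, the cone of $R(+)_!\to R(+)_*$ is the cohomology of large circles in the fibers, which is a constant complex.

(b) Direct sums of tame sheaves are tame. So for any $A\subset\mathbb C$ the object $P=\bigoplus_{a\in A}k_a\simeq\bigoplus_{a\in A}k_{\mathbb C\setminus\{a\}}[1]$ is tame. Proper supports matter here: for $A=\mathbb Z$, the stalks of $R(+)_*(P\boxtimes P)$ are infinite products instead of the sums in (0.1).

(c) Let $f$ be a holomorphic germ which is endlessly continuable in the sense of [KaS]: for each $L$ it continues along all paths of length $<L$ which, after their starting point, avoid a finite set depending on $L$. The analytic continuations of $f$ span a tame subsheaf of $\mathcal O$.

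**Continuation along rays.** For the rest of §1.1, $F$ is endless.

**Lemma 1.1.4.** *Let $U$ be convex and open, $s\in F(U)$, and $U'=U+K_0(\theta)$. The points of $U'$ to which $s$ does not continue in the direction $\theta$ form a disjoint union of rays $K_b(\theta)$. Each compact subset of $U'$ meets finitely many of these rays. Off the rays, the continuations of $s$ form a section of $F$.*

*Proof:* A section over a compact segment extends to a convex neighborhood. With (E1), this shows that the set reached by continuation is open and carries a section. Its complement meets each line of direction $\theta$ in a closed ray or not at all. By (E2), each $w\in U'$ has a neighborhood meeting none of these rays, except possibly the one on the line through $w$. ∎

**Vanishing cycles.** Put $\Psi_{a,\theta}=\varinjlim_r\Gamma((a,a+re^{i\theta}],F)$. Every element of this space continues to a sector with vertex $a$ of any prescribed opening and sufficiently small radius, on the universal cover of $\mathbb C\setminus\{a\}$.

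To see this, apply Lemma 1.1.4 to a small disk around a point of the interval and to the direction $\theta+\pi$. This gives an extension to a slit disk around $a$. Next apply the lemma to a half-disk centered at $a$ and to the outer normal of its diameter. This widens the opening by $\pi/2$ on each side, and can be repeated.

Thus the $\Psi_{a,\theta}$ are the stalks of a local system $\Psi_a$ on $S^1$, which contains the constant local system $F_a$. With $T$ the counterclockwise monodromy, put
$$\Phi_a=\Phi_a(F)=\Psi_a/F_a,\qquad \operatorname{var}=1-T:\Phi_a\to\Psi_a .$$
The *singular set* of $F$ is $\{a:\Phi_a\ne0\}$.

Consider a line of direction $\theta$ and a section $s\in\Psi_{b,\theta+\pi}$, defined just before $b$. Let $s_b^-,s_b^+\in\Psi_{b,\theta}$ be its continuations past $b$ on the left and on the right. Let $\operatorname{sing}_bs\in\Phi_{b,\theta}$ be the class of $s_b^-$. It vanishes exactly when $s$ continues through $b$. Since $s_b^+=Ts_b^-$,
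$$s_b^--s_b^+=\operatorname{var}(\operatorname{sing}_bs).\tag{1.1.5}$$

**Stokes operators.** Let $s\in F_x$ and $y\in K_x(\theta)$. By Lemma 1.1.4, $s$ extends to a thin open rectangle on the left of the line, with side $[x,y]$. Apply the lemma again to this rectangle and the direction $\theta-\pi/2$. As $y$ is arbitrary, we find that $s$ continues along $K_x(\theta)$ by passing a locally finite set on the left.

Let $\sigma^-(s)$ be the formal sum of the singularities $\operatorname{sing}_b$ met by this continuation. Define $\sigma^+(s)$ likewise, passing on the right. Both sums have locally finite support. For $\varphi\in\Phi_{a,\theta}$ put
$$\mathrm{St}_\theta\varphi=\varphi+\sigma^-(\operatorname{var}\varphi)=\varphi+\sum_{\arg\omega=\theta}C_\omega\varphi,\qquad C_\omega\varphi\in\Phi_{a+\omega,\theta}.\tag{1.1.6}$$
So $C_\omega$ is the rectilinear transport with avoidances on the left, denoted $C^-_\omega$ in [KS].

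### 1.2. The Radon transform

Put $\ell_\zeta(w)=\operatorname{Re}(e^{-i\zeta}w)$. We regard $Y=S^1\times\mathbb R$ as the space of closed half-planes $H=H_{\zeta,t}=\{\ell_\zeta\le t\}$. Write
$$J_H=(\zeta-\tfrac\pi2,\zeta+\tfrac\pi2),\qquad Y_\theta=\{H:\theta\in J_H\},\qquad W_a=\{H:a\in H\}.$$
The sets $Y_\theta$ are open and the sets $W_a$ are closed.

Let $\star$ be convolution on $D(Y)$ with proper supports, in the variable $t$. The fibers of the addition map $W_a\times_{S^1}W_b\to W_{a+b}$ are compact intervals. Hence
$$k_{W_a}\star k_{W_b}=k_{W_{a+b}},\tag{1.2.1}$$
compatibly with associativity, commutativity and restriction maps. The objects $L$ for which $L\star k_{W_0}\to L$ is invertible form Tamarkin's category $\mathcal T$. It is symmetric monoidal, with unit $k_{W_0}$.

Let $p:S^1\times\mathbb C\to\mathbb C$ be the projection, and let $\lambda(\zeta,w)=(\zeta,\ell_\zeta(w))\in Y$. Define
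$$\mathsf RP=(R\lambda_!p^{-1}P)\star k_{W_0},\qquad \mathsf R'L=Rp_*\lambda^{-1}L[1].$$
Then $(\mathsf RP)_H=R\Gamma_c(H,P)$. In particular $\mathsf R$ kills constant complexes, and $\mathsf Rk_a=k_{W_a}$. The following is a form of the main theorem of [G]. We include a proof.

**Proposition 1.2.2.** *There is a natural triangle $R\Gamma_c(\mathbb C,P)_{\mathbb C}[1]\to\mathsf R'\mathsf RP\to P\to$. The functor $\mathsf R:\overline D\to\mathcal T$ is a symmetric monoidal equivalence, with quasi-inverse $\mathsf R'$.*

*Proof:* The functor $\mathsf R$ is symmetric monoidal because $\lambda$ is a homomorphism of groups over $S^1$.

By base change, $\mathsf R'\mathsf RP=P*\mathcal K$, where $\mathcal K=Rp_*k_{\{\ell_\zeta(w)\ge0\}}[1]$. The fiber of $\{\ell_\zeta(w)\ge0\}$ over $w$ is a closed half-circle for $w\ne0$, and the whole circle for $w=0$. So $\mathcal H^{-1}\mathcal K=k_{\mathbb C}$ and $\mathcal H^0\mathcal K=k_0$, which gives the triangle.

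The functor $\mathsf R\mathsf R'$ has a kernel whose stalk at $(H_{\zeta',t'},H_{\zeta,t})$ is $R\Gamma_c(\partial H_{\zeta',t'}\cap H_{\zeta,t},k)[1]$. A closed half-line has no compactly supported cohomology. So the kernel is the constant sheaf on
$$\{\zeta'=\zeta,\ t'\le t\}\sqcup\{\zeta'=\zeta+\pi,\ t'\ge-t\}.$$
Thus $\mathsf R\mathsf R'L=(L\star k_{W_0})\oplus L'$, where the stalks of $L'$ have the form $R\Gamma_c(\{\zeta'\}\times[c,\infty),L)$. These vanish if $L=L\star k_{W_0}$, since the fibers of $\{(u,t'):t'\ge\max(u,c)\}$ over $u$ are closed half-lines. So $\mathsf R\mathsf R'\simeq\mathrm{id}$ on $\mathcal T$. ∎

### 1.3. Thimbles

**Cohomology of a half-line.** Fix $\theta$. Let $I=I_w=K_w(\theta+\pi)$ be the half-line of direction $\theta$ which ends at $w$, and let $F$ be any sheaf on $I$. A class in $H^1_{\{z\}}(I,F)$ is given by a pair of sections, just before and just after $z$, modulo $F_z$. The second section is absent if $z=w$.

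For $s\in F_z$, let $[s]\in H^1_c(I,F)$ be the image of the pair $(s,0)$. A pair $(s',s'')$ then has image $[s']-[s'']$, where the germs are taken at nearby points.

The map $s\mapsto[s]$ presents $H^1_c(I,F)$ as the quotient of $\bigoplus_{z\in I}F_z$ by two kinds of relations: the germs of a section over a subinterval are equal, and the germs at $w$ are zero. Indeed, both sides are right exact in $F$, commute with direct sums, and agree on $k_U$ for every open subinterval $U\subset I$.

In what follows, to *truncate* a formal sum $\sum m_a$ to a set is to discard the terms with $a$ outside that set.

**Lemma 1.3.1.** *If $F$ is endless, then $H^0_c(I,F)=0$, and the maps*
$$\iota^\pm:\bigoplus_{a\in I}\Phi_{a,\theta}\to H^1_c(I,F),\qquad \operatorname{sing}_as\mapsto[s]-[s_a^\pm],$$
*are isomorphisms. (The last term is omitted for $a=w$.) With $\mathrm{St}_\theta$ truncated to $I$, we have $\iota^+=\iota^-\circ\mathrm{St}_\theta$.*

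*Proof:* The first claim follows from (E1). The truncation of $\sigma^\pm$ respects the relations above, so it defines a map on $H^1_c(I,F)$. Clearly $\sigma^\pm\iota^\pm=\mathrm{id}$. The sum $\iota^\pm\sigma^\pm[s]$ telescopes to $[s]$. Finally, (1.1.5) gives $\iota^+\varphi=\iota^-\varphi+[\operatorname{var}\varphi]$ for $a\ne w$, and applying $\sigma^-$ gives the last claim. ∎

**Cohomology of a half-plane.** A *lateral direction* is a symbol $\vartheta=\theta\pm0$. For a family $M=(M_a)_{a\in\mathbb C}$ of local systems on $S^1$, put
$$M_H=\bigoplus_{a\in H}\Gamma(J_H,M_a).$$
For $\theta\in J_H$, the operator $\mathrm{St}_\theta$ acts on $\Phi_H$ by truncation.

**Proposition 1.3.2.** *Let $F$ be endless. Then $\widehat F=\mathsf R(F[1])$ is a sheaf, and there are natural isomorphisms*
$$\tau_{\theta\pm0}:\bigoplus_{a\in\mathbb C}(\Phi_{a,\theta})_{W_a}\longrightarrow\widehat F\qquad\text{over }Y_\theta .$$
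*Their stalks $\Phi_H\to\widehat F_H$ have the following properties.*

*(a) $\tau_{\theta+0}=\tau_{\theta-0}\circ\mathrm{St}_\theta$.*

*(b) For fixed $\varphi\in\Phi_H$ and $\eta$ close enough to $\theta$, the element $\tau_{\eta\pm0}(\varphi)$ equals $\tau_{\theta+0}(\varphi)$ if $\eta>\theta$, and $\tau_{\theta-0}(\varphi)$ if $\eta<\theta$.*

*Proof: Step 1: classes supported on rays.* Let $\varphi\in\Phi_{a,\theta}$, lift it to $\psi\in\Psi_{a,\theta}$, and put $u=\operatorname{var}\varphi$. Let $B$ be any open disk centered at $a$. By §1.1, $u$ continues to a small sector at $a$ and to a thin rectangle along the left side of $K_a(\theta)$. So for small $\varepsilon$ it continues to
$$\Sigma=\{w\in B\setminus\{a\}:\theta<\arg(w-a)<\theta+\varepsilon\}.$$

For $\theta<\eta<\theta+\varepsilon$ let $K=K_a(\eta)\cap B$, and let $j:B\setminus K\to B$ be the inclusion. By (E1), $H^1_K(B,F)=\Gamma(B,j_*j^{-1}F/F)$. Define a class $c_\eta$ in this group as follows.

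- Near $a$, it is $\psi$ continued to the angles between $\eta$ and $\eta+2\pi$.
- Near any other point of $K$, it is $u$ on the left bank and $0$ on the right bank.

The two prescriptions agree modulo $F$, because $\psi-T\psi=u$. The class depends only on $\varphi$.

For $\eta<\eta'$, the difference $c_\eta-c_{\eta'}$ is the coboundary of the section equal to $u$ between the two rays and to $0$ elsewhere. So all the $c_\eta$ have the same image in $H^1_{\overline\Sigma\cap B}(B,F)$.

*Step 2: the maps $\tau$.* Given $H\in Y_\theta$, choose $B$ large and then $\varepsilon$ small, so that $B$ contains the intersection of $H$ with the infinite closed sector spanned by $\Sigma$. This intersection is compact, and the same holds for half-planes near $H$. So the class of Step 1 defines a section of $\mathcal H^0\widehat F$ near $H$.

This section is unchanged when $B$ grows or $\varepsilon$ shrinks. We obtain a section $\tau_{\theta+0}(\varphi)$ over $Y_\theta$, supported in $W_a$. Rays with $\eta<\theta$ define $\tau_{\theta-0}(\varphi)$ in the same way. Property (b) is the independence of $\eta$ proved in Step 1.

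*Step 3: bijectivity.* Fix $H\in Y_\theta$, and let $q:H\to\partial H$ be the projection in the direction $\theta$. Its fibers are the half-lines $I_w$. By Lemma 1.3.1, $G=Rq_!F[1]$ is a sheaf with stalks $H^1_c(I_w,F)$.

Let $a\in H$ and $\varphi\in\Phi_{a,\theta}$. A fiber not containing $a$ misses $K_a(\eta)$ when $\eta$ is close to $\theta$. So $\tau_{\theta\pm0}(\varphi)\in H^1_c(H,F)$ restricts to zero on that fiber.

On the fiber through $a$, this class is supported at $a$. It is given by the values of $\psi$ at the angles $\theta+\pi$ and $\theta+2\pi$ if $\eta>\theta$, and at $\theta+\pi$ and $\theta$ if $\eta<\theta$. So it restricts to $\iota^\pm(\varphi)$.

By Lemma 1.3.1, every germ of $G$ is therefore the germ of a section supported at one point. Hence $G$ is a direct sum of skyscrapers, and
$$\widehat F_H=R\Gamma_c(\partial H,G)=\bigoplus_{w\in\partial H}H^1_c(I_w,F).$$
Under this identification, $\tau_{\theta\pm0}$ is the direct sum of the maps $\iota^\pm$. Bijectivity and (a) follow from Lemma 1.3.1. ∎

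### 1.4. A characterization of endless perverse sheaves

**Theorem 1.4.1.** *For $P\in D(\mathbb C)$ the following are equivalent.*

*(i) $P$ belongs to $\mathcal E$.*

*(ii) For every $\theta$, the restriction of $\mathsf RP$ to $Y_\theta$ is a direct sum of sheaves $k_{W_a}$.*

*(iii) For every $\theta$, the complex $P*k_{K_0(\theta)}$ is a direct sum of sheaves $k_{K_a(\theta)}$.*

*Proof:* (i)⇒(ii) is Proposition 1.3.2.

(ii)⇔(iii). If $H\cap K_a(\theta)$ is nonempty, it is a compact segment for $H\in Y_\theta$ and a closed half-line otherwise. Hence
$$\mathsf Rk_{K_a(\theta)}=k_{W_a\cap Y_\theta},\qquad \mathsf R(P*k_{K_0(\theta)})=(\mathsf RP)_{Y_\theta}.$$
Both $P*k_{K_0(\theta)}$ and any sum of sheaves $k_{K_a(\theta)}$ have $R\Gamma_c=0$. By Proposition 1.2.2 they are recovered in $D(\mathbb C)$ from their Radon transforms.

(ii)⇒(i). The sheaf $L=\mathsf RP$ is generated by its sections over the sets $Y_\theta$. Choose an exact sequence $0\to L_1\to L_0\to L\to0$ in which $L_0$ is a direct sum of sheaves $k_{Y_\theta}$. Since $\mathsf R'k_{Y_\theta}=k_{\mathbb C}$, the complex $\mathsf R'L_0$ is constant, and $p_*\lambda^{-1}L_1\subset p_*\lambda^{-1}L_0=0$. So $F=\mathsf R'L_1$ is a sheaf, and $P\simeq\mathsf R'L\simeq F[1]$ in $\overline D$.

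We check that $F$ is endless. Convolution with $k_{K_0(\theta)}$ kills constant complexes. So by (iii), $G=F[1]*k_{K_0(\theta)}$ is a direct sum of sheaves $k_{K_a(\theta)}$. Its stalk at $y$ is $R\Gamma_c(I_y,F)[1]$. In particular $H^0_c(I_y,F)=0$ for all $y$ and $\theta$. A section over $[x,y]$ vanishing at $x$ extends by zero to an element of such a group, so it is zero. This gives (E1).

Now let $s$ be a section near $x$, and let $y\in K_x(\theta)\setminus\{x\}$. Suppose that $[s_x]=0$ in $H^1_c(I_y,F)$. Then the pair $(s,0)$ is congruent modulo $F_x$ to a pair $(s',s'')$ of sections on the two components of $I_y\setminus\{x\}$, with $s'$ vanishing far away. By (E1), $s'=0$, and $s''=-s$ near $x$. So $s$ continues along $[x,y]$.

In general, the classes $[s_{x+\varepsilon}]\in G_{y+\varepsilon}$ form a section of $G$ near $y$. Locally it has finitely many components in the direct sum. So near $y$ its support lies on the line through $x$ and $y$. The previous paragraph, applied to $x+\varepsilon$ and $y+\varepsilon$, gives (E2). ∎

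## 2. Convolution and alien derivatives

### 2.1. Stokes modules

**Definition 2.1.1.** A *Stokes module* is a family $M=(M_a)_{a\in\mathbb C}$ of local systems on $S^1$, with linear maps $C_\omega:M_{a,\arg\omega}\to M_{a+\omega,\arg\omega}$ for $\omega\ne0$, subject to two conditions.

- **(S1)** For $m\in M_{a,\theta}$, the sum $\mathrm{St}_\theta m=m+\sum_{\arg\omega=\theta}C_\omega m$ has locally finite support.
- **(S2)** For every $H$, every $m\in M_H$ and every lateral direction $\vartheta$ in $J_H$, there is a flat section $v$ over $H$ with $v(\vartheta)=m$.

Here a *flat section over $H$* is a step function $v:J_H\to M_H$, with finitely many jumps on each compact arc, such that
$$v(\theta-0)=\mathrm{St}_\theta\,v(\theta+0)\qquad\text{for all }\theta\in J_H.$$
Only the one-sided values of $v$ matter. A morphism of Stokes modules is a family of morphisms of local systems commuting with the $C_\omega$.

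On each line of direction $\theta$, the operator $\mathrm{St}_\theta$ leaves the first nonzero component of an element unchanged. So it is injective on $M_H$, and a flat section over any arc is determined by one value. By (S2), $\mathrm{St}_\theta$ is bijective on $M_H$.

Kernels and cokernels of morphisms satisfy (S2); for kernels, use the uniqueness just noted. Thus Stokes modules form an abelian category $\mathcal S$.

**Example 2.1.2.** If $F$ is endless, then $\Phi(F)$ is a Stokes module. Indeed, for $h\in\widehat F_H$ the function $\vartheta\mapsto\tau_\vartheta^{-1}(h)$ is a flat section, by Proposition 1.3.2 and compactness of closed arcs.

**Sectorial operators.** Let $\vartheta,\vartheta'$ be lateral directions over $\theta,\theta'$, at angular distance less than $\pi$. Put $\Lambda=K_0(\theta)+K_0(\theta')$, and identify stalks of local systems along the short arc. For $H\in Y_\theta\cap Y_{\theta'}$, flat sections define an automorphism $S^H_{\vartheta'\vartheta}:v(\vartheta)\mapsto v(\vartheta')$ of $M_H$.

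**Lemma 2.1.3.** *For $m\in M_{a,\theta}$ there is a formal sum $S_{\vartheta'\vartheta}m=m+\sum_{b\ne a}m_b$, with locally finite support in $a+\Lambda$, whose truncation to each $H\in Y_\theta\cap Y_{\theta'}$ is $S^H_{\vartheta'\vartheta}m$.*

*Proof:* The element $S^H_{\vartheta'\vartheta}m$ is obtained from $m$ by finitely many operators $\mathrm{St}_\eta^{\pm1}$, with $\eta$ between $\theta$ and $\theta'$. By the remark on first components, it is supported in $a+\Lambda$ and has component $m$ at $a$.

Suppose that $(a+\Lambda)\cap H_1\subset H_2$. On elements supported in $a+\Lambda$, truncation from $H_2$ to $H_1$ commutes with each of these $\mathrm{St}_\eta$. By uniqueness of flat sections, it takes $S^{H_2}_{\vartheta'\vartheta}m$ to $S^{H_1}_{\vartheta'\vartheta}m$. The sets $(a+\Lambda)\cap H$ are compact, and every bounded part of $a+\Lambda$ lies in one of them. The lemma follows. ∎

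**Tensor products.** Put $(M\otimes N)_c=\bigoplus_{a+b=c}M_a\otimes N_b$, with Stokes operators $\mathrm{St}_\theta\otimes\mathrm{St}_\theta$. With $C_0=1$, this means
$$C_\omega(m\otimes n)=\sum_{\substack{\omega'+\omega''=\omega\\ \omega',\omega''\in[0,\omega]}}C_{\omega'}m\otimes C_{\omega''}n.\tag{2.1.4}$$
The sum is finite, and (S1) holds for $M\otimes N$.

To check (S2), let $m,n$ have degrees $a,b$, with $a+b\in H=H_{\zeta,t}$. Take flat sections $v$ over $H-b$ and $v'$ over $H-a$ with values $m$ and $n$ at $\vartheta$. By Lemma 2.1.3 their values are supported in $\{\ell_\zeta\ge\ell_\zeta(a)\}$ and $\{\ell_\zeta\ge\ell_\zeta(b)\}$ respectively. So a term discarded in either factor contributes only outside $H$, and the truncation of $v\otimes v'$ to $H$ is flat.

Thus $\mathcal S$ is symmetric monoidal, and
$$S_{\vartheta'\vartheta}(m\otimes n)=S_{\vartheta'\vartheta}m\otimes S_{\vartheta'\vartheta}n.\tag{2.1.5}$$

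### 2.2. The convolution theorem

**The sheaf of a Stokes module.** For each lateral direction $\vartheta$ over $\theta$, consider the sheaf $\bigoplus_a(M_{a,\theta})_{W_a}$ on $Y_\theta$. We call it the *chart* $\vartheta$.

Over $Y_\theta\cap Y_{\theta'}$ we have $W_b\subset W_a$ for $b\in a+\Lambda$. As $b$ runs through a locally finite subset of $a+\Lambda$, the $W_b$ form a locally finite family there. So by Lemma 2.1.3, $S_{\vartheta'\vartheta}$ is a morphism of sheaves from one chart to the other. These morphisms satisfy the cocycle condition on stalks, and hence glue the charts to a sheaf $\mathcal V(M)$ on $Y$. By (1.2.1), $\mathcal V(M)\in\mathcal T$.

Example 2.1.2 shows that the maps $\tau_\vartheta$ glue to a natural isomorphism
$$\mathcal V(\Phi(F))\simeq\mathsf R(F[1]).\tag{2.2.1}$$

**Proposition 2.2.2.** *The functor $\mathcal V:\mathcal S\to\mathcal T$ is symmetric monoidal and fully faithful.*

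*Proof:* Since $\star$ commutes with direct sums, (1.2.1) gives an isomorphism $\mathcal V(M)\star\mathcal V(N)\simeq\mathcal V(M\otimes N)$ in each chart. In particular the left side is a sheaf. A morphism into a direct sum of sheaves is determined by its components. So the transition maps of the left side are $S_{\vartheta'\vartheta}\otimes S_{\vartheta'\vartheta}$, and the local isomorphisms glue by (2.1.5). Compatibility with the unit, associativity and commutativity is checked in the charts.

Faithfulness is clear. Let $f:\mathcal V(M)\to\mathcal V(N)$ be a morphism, and let $f_\vartheta$ be its expression in the chart $\vartheta$. Each $W_b\cap Y_\theta$ is connected, so for $m\in M_{a,\theta}$ the section $f_\vartheta(m)$ is a formal sum $\sum n_b$ with $n_b\in N_{b,\theta}$. If $n_b\ne0$, then $W_b\cap Y_\theta\subset W_a$. This says that $\ell_\zeta(b-a)\ge0$ whenever $|\zeta-\theta|<\pi/2$, that is, $b\in K_a(\theta)$.

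Fix such a $b$, and fix $H\in Y_\theta$ containing it. Take $\theta'\ne\theta$ close to $\theta$, on the side indicated by $\vartheta$. The flat sections over $H$ with values $m$ and $f_\vartheta(m)$ at $\vartheta$ are constant from $\vartheta$ to $\vartheta'=\theta'\pm0$. Hence $f_{\vartheta'}(m)=f_\vartheta(m)$ in $N_H$. It follows that $b\in K_a(\theta)\cap K_a(\theta')=\{a\}$.

So every $f_\vartheta$ preserves degrees. The degree-preserving part of the identity $f_{\vartheta'}S_{\vartheta'\vartheta}=S_{\vartheta'\vartheta}f_\vartheta$ says that the $f_\vartheta$ form morphisms of local systems. Since $S_{\theta-0,\theta+0}=\mathrm{St}_\theta$, these commute with all $C_\omega$. ∎

**Theorem 2.2.3.** *The subcategory $\mathcal E\subset\overline D$ is closed under convolution. The assignment $F[1]\mapsto\Phi(F)$ extends to a symmetric monoidal equivalence $\Phi:\mathcal E\to\mathcal S$. In particular, $\mathcal E$ is abelian, and (0.1), (0.2) and (2.1.4) hold for the convolution of any two of its objects.*

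*Proof:* By Propositions 1.2.2 and 2.2.2, the functor $\mathsf R'\mathcal V:\mathcal S\to\overline D$ is symmetric monoidal and fully faithful. Its essential image contains $\mathcal E$ by (2.2.1), and is contained in $\mathcal E$ by Theorem 1.4.1. By (2.2.1), its quasi-inverse takes $F[1]$ to $\Phi(F)$. ∎

This proves parts (a) and (b) of the Main Theorem.

### 2.3. Alien derivatives

**Tame modules.** Call a Stokes module $M$ *tame* if every $m\in M_{a,\theta}$ generates, under the $C_\omega$ with $\arg\omega=\theta$, a graded subspace with locally finite support.

**Lemma 2.3.1.** *An endless sheaf $F$ is tame if and only if $\Phi(F)$ is tame.*

*Proof:* Let $F$ be tame and $\varphi\in\Phi_{a,\theta}$. Let $A$ be the set given by (E3) for a germ of $\operatorname{var}\varphi$ just after $a$. Call a germ on the ray *good* if it continues along the rest of the ray for all choices of sides at the points of $A$. The good germs at a point form a vector space.

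If $s$ is good, then $\sigma^-(s)$ is supported in $A$. By (1.1.5), the variation of each of its components is a difference of two good germs, and so is good. By induction, every nonzero $C_{\omega_n}\cdots C_{\omega_1}\varphi$ with $n\geq 1$ has its degree in $A$.

Conversely, let $\Phi(F)$ be tame and $s\in F_x$. The components of $\sigma^-(s)$ generate a graded subspace $N$ with locally finite support $A\subset K_x(\theta)\setminus\{x\}$. Let $s'$ be a germ on the ray such that all components of $\sigma^-(s')$ lie in $N$. It continues up to the next point $b\in A$. Let $\varphi\in N$ be its singularity there.

By (1.1.5), passing $b$ on the left or on the right replaces $\sigma^-(s')$ by $\sigma^-(s')-\varphi$ or by $\sigma^-(s')-\mathrm{St}_\theta\varphi$. The components still lie in $N$. Induction along $A$ gives (E3). ∎

**The Leibniz rule.** Let $M$ be tame and $\operatorname{char}k=0$. The subspace generated by $m\in M_{a,\theta}$ has finite support after any bounded truncation, so $\mathrm{St}_\theta$ is unipotent there. We can therefore define $\Delta_\omega:M_{a,\theta}\to M_{a+\omega,\theta}$ by the formula of [KS],
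$$\log\mathrm{St}_\theta=\sum_{\arg\omega=\theta}\Delta_\omega .$$

**Theorem 2.3.2.** *If $P$ and $Q$ are tame, so is $P*Q$. If also $\operatorname{char}k=0$, then (0.3) holds.*

*Proof:* Let $m\in\Phi_{a,\theta}(P)$ and $n\in\Phi_{b,\theta}(Q)$ generate subspaces $M'$ and $N'$. Their supports are locally finite subsets of $K_a(\theta)$ and $K_b(\theta)$, so $M'\otimes N'$ has locally finite support. By Theorem 2.2.3, $M'\otimes N'$ is stable under the $C_\omega$ with $\arg\omega=\theta$. So $P*Q$ is tame, by Lemma 2.3.1.

Given $\omega$ of argument $\theta$, truncate $M'$ and $N'$ at distance $|\omega|$ from $a$ and $b$. Both Stokes operators become unipotent, so
$$\log(\mathrm{St}_\theta\otimes\mathrm{St}_\theta)=\log\mathrm{St}_\theta\otimes1+1\otimes\log\mathrm{St}_\theta .$$
Apply this to $m\otimes n$ and take the component of degree $a+b+\omega$. ∎

**Sheaves with prescribed alien derivatives.**

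**Proposition 2.3.3.** *Let $\operatorname{char}k=0$. Let $(M_a)$ be local systems on $S^1$, with arbitrary maps $\Delta_\omega:M_{a,\arg\omega}\to M_{a+\omega,\arg\omega}$. Suppose that for every closed arc $J$ of length $<\pi$, every $m\in\Gamma(J,M_a)$ generates, under the $\Delta_\omega$ with $\arg\omega\in J$, a subspace with locally finite support. Then these data are the vanishing cycles and alien derivatives of a tame perverse sheaf, unique up to unique isomorphism.*

*The hypothesis holds if either $\{a:M_a\ne0\}$ or $\{\omega:\Delta_\omega\ne0\}$ is locally finite.*

*Proof:* Put $\mathrm{St}_\theta=\exp\sum_{\arg\omega=\theta}\Delta_\omega$. The case $J=\{\theta\}$ gives (S1) and tameness.

For $J\subset J_H$, the subspace generated by $m$ is supported in a cone with vertex $a$ which meets $H$ in a compact set. So its image in $M_H$ has finite support. On this image only finitely many $\mathrm{St}_\theta$ with $\theta\in J$ differ from $1$, and each is invertible. Hence flat sections through $m$ exist over $J$. By uniqueness they patch as $J$ exhausts $J_H$, which gives (S2). Now apply Theorem 2.2.3 and Lemma 2.3.1.

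For the last assertion, the first case is clear. In the second, a locally finite subset of a closed cone of angle $<\pi$ generates a locally finite semigroup. ∎

If the singular set $A$ of an endless sheaf $F$ is locally finite, then every germ continues along every segment missing $A$. So $F$ is locally constant off $A$, and $F[1]$ is perverse in the usual sense, with stalks of arbitrary dimension.

**Tameness cannot be dropped.** The following proves part (d) of the Main Theorem.

**Proposition 2.3.4.** *Let $\operatorname{char}k=0$. No natural endomorphism of the functor $P\mapsto\bigoplus_a\Phi_{a,0}(P)$ on $\mathcal E$ agrees with $\Delta_2$ on all objects for which this space is finite-dimensional.*

*Proof:* Let $V=k[x]^2$, with $x^nk^2$ in degree $1-2^{-n}$. Let $V'$ be a second copy of $V$, placed entirely in degree $2$. Give $M=V\oplus V'$ trivial monodromy. Put $\mathrm{St}_\theta=1$ for $\theta\ne0$, and
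$$\mathrm{St}_0(v,v')=(gv,\ v+v'),\qquad g=\begin{pmatrix}1+x^2&x\\ x&1\end{pmatrix}\in SL_2(k[x]).$$
The operator $\mathrm{St}_0-1$ raises degrees. The operator $\mathrm{St}_0$ is bijective on $M$, hence surjective on each truncation. So $M$ is a Stokes module, and so are its finite-dimensional quotients $M/x^nM$.

Let $e=(1,0)\in V$, of degree $0$. In $M/x^nM$ we have $\Delta_2e=\frac{\log g}{g-1}\,e\in V'/x^nV'$. A natural endomorphism would give one vector of $V'$ with all these reductions. Then $(\log g)e\in k[[x]]^2$ would be a polynomial vector.

Put $x=2\sinh(u/2)$. The eigenvalues of $g$ are $\exp(\pm u)$, so $\log g=\frac{u}{2\sinh u}(g-g^{-1})$. The second coordinate of $(\log g)e$ is therefore the expansion of $u/\cosh(u/2)$ in $\mathbb Q[[x]]$. This function is nonzero and tends to $0$ as $x\to+\infty$, so it is not a polynomial. ∎

## 3. Convolution algebras

### 3.1. Resurgent functions

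Let $k=\mathbb C$, and identify $\mathcal O$ with $\Omega^1_{\mathbb C}$ by means of $dw$. The integration morphisms $Rf_!\Omega_X^{\dim X}[\dim X]\to\Omega_{X'}^{\dim X'}[\dim X']$ of holomorphic maps $f:X\to X'$ are compatible with composition and external products. Applied to addition and to $\{0\}\to\mathbb C$, they make $\mathcal O[1]$ a commutative algebra for $*$.

Let $\mathcal R$ be the sum of all tame subsheaves of $\mathcal O$. It is tame, and it contains the entire functions and all the germs of Example 1.1.3(c). We call it the sheaf of *resurgent functions*.

**Theorem 3.1.1.** *For every tame perverse sheaf $P$, the map*
$$\operatorname{Hom}_{\overline D}(P,\mathcal R[1])\to\operatorname{Hom}_{\overline D}(P,\mathcal O[1])$$
*is bijective. Consequently $\mathcal R[1]$ has a unique structure of commutative algebra in $\mathcal E$ for which $\mathcal R[1]\to\mathcal O[1]$ is a homomorphism.*

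*Proof:* Let $P=F[1]$ with $F$ tame. By (1.1.1), a morphism $P\to\mathcal O[1]$ is a morphism of sheaves $F\to\mathcal O/\mathcal O(\mathbb C)_{\mathbb C}$. Sections of this quotient along a path lift to $\mathcal O$. So the preimage in $\mathcal O$ of the image of $F$ is tame, and lies in $\mathcal R$. This proves surjectivity.

For injectivity it suffices to show that $\operatorname{Hom}_{\overline D}(F[1],\mathcal O/\mathcal R)=0$. By (1.1.1) this holds if $\Gamma(\mathbb C,\mathcal O/\mathcal R)=0$, since then $(\mathcal O/\mathcal R)^0$ lies in degrees $\ge0$.

A global section of $\mathcal O/\mathcal R$ is given by functions $f_i$ on disks, with differences in $\mathcal R$. Along a segment covered successively by disks $1,\dots,n$, we can continue $f_1$ as $f_n$ plus the continuations of the finitely many differences $f_i-f_{i+1}$. So $\mathcal R$ and the $f_i$ span a tame sheaf. Hence all the $f_i$ lie in $\mathcal R$, and the section is zero.

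Finally, apply the bijection to the convolution powers of $\mathcal R[1]$, which are tame by Theorem 2.3.2. This lifts the unit and the product, and verifies the axioms. ∎

In particular, the singularities of resurgent functions form a commutative algebra $\bigoplus_a\Phi_a(\mathcal R)$, on which the $\Delta_\omega$ act as derivations.

### 3.2. Cluster perverse sheaves

Let $k=\mathbb Q$. Let $\Gamma$ be a lattice of finite rank with a skew-symmetric integral form, and let $\mathfrak g=\bigoplus_{\gamma\in\Gamma}\mathbb Qe_\gamma$ be the Poisson algebra with
$$e_\mu e_\nu=(-1)^{\langle\mu,\nu\rangle}e_{\mu+\nu},\qquad\{e_\mu,e_\nu\}=\langle\mu,\nu\rangle e_\mu e_\nu .$$
Fix a homomorphism $Z:\Gamma\to\mathbb C$. Regard $\mathfrak g$ as a constant graded local system on $S^1$, with $e_\gamma$ in degree $Z(\gamma)$.

A *cluster perverse sheaf* is a Poisson algebra $P$ in $(\mathcal E,*)$ together with an isomorphism $\Phi(P)\simeq\mathfrak g$ of graded local systems of Poisson algebras. Call a family $f=(f_\gamma\in\mathbb Qe_\gamma)_{Z(\gamma)\ne0}$ *proper* if for each $r$ only finitely many $f_\gamma$ with $|Z(\gamma)|\le r$ are nonzero.

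**Theorem 3.2.1.** *(a) For every proper family $f$ there is a cluster perverse sheaf, unique up to unique isomorphism, with*
$$\mathrm{St}_\theta=\exp\Big\{\sum_{\arg Z(\gamma)=\theta}f_\gamma,\ -\Big\}\qquad\text{for all }\theta.$$
*It is tame.*

*(b) If $Z$ is injective and the form is nondegenerate, then every cluster perverse sheaf arises in this way from a unique proper family.*

*Proof:* (a) Put $\Delta_\omega=\sum_{Z(\gamma)=\omega}\{f_\gamma,-\}$. The set of $\omega$ with $\Delta_\omega\ne0$ is locally finite, so Proposition 2.3.3 gives a tame object $P$. Each $\Delta_\omega$ is a derivation of the product and of the bracket. So these two operations, and the unit, are morphisms of Stokes modules. Theorem 2.2.3 transfers them to $P$ and gives uniqueness.

(b) Let $P$ be a cluster perverse sheaf. Fix $\mu\in\Gamma$, a half-plane $H$ and $\theta\in J_H$. The flat sections with value $e_\mu$ at $\theta\pm0$ show that $\mathrm{St}_\eta e_\mu=e_\mu$ in $\mathfrak g_H$ for all $\eta\ne\theta$ near $\theta$. By (S1) and compactness of $S^1$, the set $\{\omega:C_\omega e_\mu\ne0\}$ is locally finite.

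Let $A_0$ be the union of these sets over finitely many $e_\mu$ which generate the algebra $\mathfrak g$. Let $A$ consist of the sums of elements of $A_0$ having a common argument. The set $A$ is locally finite. By (2.1.4), $C_\omega=0$ for $\omega\notin A$. So $P$ is tame, and $\Delta_\omega=0$ for $\omega\notin A$.

By Theorem 2.3.2, each $\Delta_\omega$ is a Poisson derivation. It can be nonzero only if $\omega=Z(\gamma)$ for some $\gamma\neq0$, and then it has the form $e_\mu\mapsto\xi(\mu)e_\gamma e_\mu$. Compatibility with the product makes $\xi$ additive. Compatibility with the bracket gives
$$\xi(\mu)\langle\gamma,\nu\rangle=\xi(\nu)\langle\gamma,\mu\rangle .$$
So $\xi$ is a multiple of the nonzero form $\langle\gamma,-\rangle$, and $\Delta_{Z(\gamma)}=\{f_\gamma,-\}$ for a unique $f_\gamma\in\mathbb Qe_\gamma$. The family $f$ is proper because $A$ is locally finite and $Z$ is injective. ∎

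**Stability data.** Stability data on $\mathfrak g$ [KoS] amount to $Z$ and rational numbers $\Omega(\gamma)$, $\gamma\ne0$, with the support property: for some norm and some constant $c$, we have $\|\gamma\|\le c|Z(\gamma)|$ whenever $\Omega(\gamma)\ne0$. To a ray $l$ one attaches the ordered product
$$S_l=\prod_{Z(\gamma)\in l}S_\gamma^{\Omega(\gamma)},\qquad S_\gamma=\exp\{-\mathrm{Li}_2(e_\gamma),-\}.$$

**Corollary 3.2.2.** *For all stability data on $\mathfrak g$ there is a unique cluster perverse sheaf whose Stokes operators are the $S_l$. It is tame.*

*Proof:* By the Campbell–Hausdorff formula, $S_l=\exp\{\sum_{Z(\gamma)\in l}f_\gamma,-\}$. Each $\gamma$ with $f_\gamma\ne0$ is a sum of vectors of the support of $\Omega$ whose central charges lie on $l$. Such sums inherit the inequality $\|\gamma\|\le c|Z(\gamma)|$. So $f$ is proper, and Theorem 3.2.1(a) applies. ∎

For injective $Z$, this object has the properties (0)–(3) asked for in [KS, §3.3]. Neither analyticity of the stability data nor discreteness of $Z(\Gamma)$ is needed. If $Z(\Gamma)$ is discrete, the object is represented by an ordinary perverse sheaf with possibly infinite-dimensional stalks, as was expected there.
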